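\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Gal}{\mathrm{Gal}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{remark}{Remark}

\title{\sffamily\bfseries Minkowski units in number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Minkowski unit of a Galois number field is a unit whose conjugates generate the whole unit group modulo roots of unity. We show that, for every $n$, infinitely many real multiquadratic fields of degree $2^n$ have a Minkowski unit. In particular, such units exist in number fields of arbitrarily large degree.
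\end{abstract}

\section{Introduction}

Dirichlet's theorem describes the units of a number field completely as an abelian group. If the field $K$ is Galois over $\Q$ with group $G$, then its units also form a $\Z[G]$-module, and about this structure much less is known. In 1900 Minkowski \cite{Min} proved that there is always a unit whose conjugates generate a subgroup of finite index. The basic question on the integral structure is when this index can be made trivial. We call $\eta\in\cO_K^\times$ a \emph{Minkowski unit} if its conjugates generate $\cO_K^\times$ modulo roots of unity. Such a unit is also called a strong Minkowski unit, and we refer to \cite[Chapter 3]{Nar} for the history of the question.

Positive results are available for small groups. A real cyclic field of prime degree $p\leq 19$ has a Minkowski unit because $\Z[\zeta_p]$ is a principal ideal domain, and Brumer \cite{Bru} gave a criterion for general $p$ in terms of the class group. The units of biquadratic fields were classified by Kubota \cite{Kub}, fields of type $(p,p)$ were studied by Duval \cite{Duv}, and dihedral fields by Moser \cite{Mos}. The local question, in which one tensors with $\Z_p$, is treated by Burns \cite{Bur} and by Bouazzaoui--Lim \cite{BL}.

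In large degree there are two difficulties. The unit lattice must first be cyclic locally at the primes dividing $|G|$. It then has a class in a locally free class group, and this class must vanish. The second condition involves the part of the class group of $K$ that is prime to $|G|$, over which one has almost no control. For example, cyclotomic units supply a Minkowski unit in $\Q(\zeta_{p^r})^+$ whenever this field has class number one, but it is not known that this happens infinitely often. To our knowledge it has remained open whether Minkowski units exist in fields of unbounded degree. Our main result shows that they do. For a real quadratic field $k$, write $\varepsilon_k>1$ for its fundamental unit.

\begin{theorem}[=Theorem \ref{tFinal}]\label{tMain}
Let $n\geq 1$. There are infinitely many real fields $K$ with $\Gal(K/\Q)\cong(\Z/2\Z)^n$ for which the positive real number
\begin{equation}\label{eEta}
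\eta=\Bigl(\prod_{k\subseteq K \textup{ quadratic}}\varepsilon_k\Bigr)^{1/2^{n-1}}
\end{equation}
lies in $K$, has norm $-1$, and generates $\cO_K^\times$ as a module over $\Z[\Gal(K/\Q)]$.
\end{theorem}

\begin{corollary}[=Corollary \ref{cFinal}]
There are totally real, and also totally imaginary, Galois number fields of arbitrarily large degree that have a Minkowski unit.
\end{corollary}

For $n=2$ the fields in Theorem \ref{tMain} form one of the types in Kubota's classification. For general $n$ they have units of every signature; see Dummit--Kisilevsky \cite{DK} for the study of signatures in multiquadratic fields. Having every signature only makes the unit lattice cyclic over $\Z_2[G]$, which is the first of the two conditions above.

\begin{remark}
The proof is unconditional. It is an existence proof resting on two Ramsey theorems, and it gives no useful bound for the discriminant of $K$.
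\end{remark}

\subsection{Sketch of the proof of Theorem \ref{tMain}}

A unit of norm one in a quadratic field has a Kummer cocycle, defined on all of $G_\Q$, with values in a quadratic twist of $\Z_2(1)$. This cocycle factors through a pro-$2$ group, so it is determined by its values on one inertia generator at each odd prime and on two inertia elements at $2$. Suppose that, as $k$ runs through the quadratic subfields of $K$, the cocycles of $\pm\varepsilon_k^2$ have the following properties modulo $2^n$:
\begin{itemize}
\item[(1)] they vanish on all the inertia generators at odd primes,
\item[(2)] their two values at the prime $2$ do not depend on $k$.
\end{itemize}
Adding up the cocycles then shows that the root \eqref{eEta} lies in $K$.

Once (1) has been achieved in a multiquadratic field of much larger degree, the finite unions theorem yields a subfield of degree $2^n$ in which (2) holds as well. This is how we get past the locally free class group without knowing anything about odd parts of class numbers.

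Most of the work goes into (1). We choose the Legendre symbols between the ramified primes so that (1) follows from the vanishing modulo $2^n$ of certain $2$-adic integers, which we call defects. A defect is a sum of terms indexed by sets $e$ of ramified primes, and the term of $e$ is divisible by $2^{|e|-1}$. For suitable $e$, the leading binary digit of this term can be prescribed using the Chebotarev density theorem and a reciprocity law. We cannot prescribe the higher digits. However, the Ramsey theorem for ordered hypergraphs allows us to assume that they depend only on the prescriptions made inside $e$. We can then remove the defects one digit at a time.

Several ingredients come from earlier work. The generators and tame relations are those of Koch \cite{Koc}. The leading digits are arithmetic versions of Milnor's link homotopy invariants \cite{Mil}, as studied by Morishita \cite{Mor} and Vogel \cite{Vog}. The reciprocity law that we prove for them is a form of Milnor's cyclic symmetry; it extends laws of Scholz \cite{Sch} and R\'edei \cite{Red}, and is close to the higher R\'edei reciprocity of Koymans--Pagano \cite{KP}. The ideas of summing cocycles over a cube of quadratic twists, and of using Ramsey theory to cope with symbols that cannot be controlled, are due to Smith \cite{Smi}.

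\subsection{Layout of the paper}

Section \ref{sGraphs} constructs the graph of Legendre symbols that we need. In Section \ref{sKummer} we introduce the defects and relate them to units. Section \ref{sMagnus} contains the reciprocity law, and in Section \ref{sPatterns} we use it to find primes with vanishing defects. Theorem \ref{tMain} is deduced in Section \ref{sFinal}.

\subsection{Conventions}

We regard $\overline{\Q}$ as a subfield of $\mathbb{C}$ and fix a decomposition group $G_{\Q_v}\subseteq G_\Q$ at each place $v$. For $s\in\Q^\times$ we let $\chi_s\colon G_\Q\to\F_2$ be the character of $\Q(\sqrt{s})$, written additively. The $2$-adic cyclotomic character is $\psi$, and $\zeta_{2^j}=e^{2\pi i/2^j}$. Homomorphisms and cocycles are continuous. Iterated commutators, in groups and in rings, are bracketed from the left, so that $[x,y,z]=[[x,y],z]$. We put $[N]=\{1,\dots,N\}$, and given sets $V_1,\dots,V_N$ and $x\subseteq[N]$ we put $V_x=\bigcup_{i\in x}V_i$. Throughout, $\cP$ is the set of primes congruent to $1$ modulo $8$, and $A=\{-1,2\}$.

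\section{Odd graphs}\label{sGraphs}

The \emph{Laplacian} of a finite simple graph is the symmetric matrix over $\F_2$ that agrees with the adjacency matrix off the diagonal and has all row sums zero. A non-empty graph is \emph{odd} if the kernel of its Laplacian consists of the constant vectors only. See \cite{CO} for the use of this notion in the study of the negative Pell equation.

\begin{lemma}\label{lGraph}
For every $N\geq1$ there is a graph whose vertex set is partitioned into non-empty sets $V_1,\dots,V_N$ such that the induced graph on $V_x$ is odd for every non-empty $x\subseteq[N]$. This property is preserved if we add to some $V_i$ a new vertex, joined to one vertex of $V_i$ and to nothing else.
\end{lemma}

\begin{proof}
We say that the vertices in $V_i$ have \emph{type} $i$. Identify each vertex with its coordinate function, and for linear forms $\ell,\ell'$ write $\ell^2=\ell\otimes\ell$ and $\ell\cdot\ell'=\ell\otimes\ell'+\ell'\otimes\ell$. The Laplacian is the Gram matrix of the bilinear form $\sum(u+v)^2$, summed over the edges $uv$. Attaching a leaf adds the square of a new coordinate, which does not change the dimension of the radical. This proves the last assertion and shows that trees are odd.

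We first allow the edges to depend on $x$. Give each pair of distinct vertices a weight in $\F_2[x_1,\dots,x_N]$, required to be constant if the two types differ. Identifying $x$ with its indicator vector, we get a graph on $V_x$ whose edges are the pairs with weight $1$ at $x$. Call the weighting \emph{good} if this graph is odd for all non-empty $x$.

Take a vertex $h_i$ of type $i$ for each $i$, and a vertex $w_{ij}$ of type $i$ for each $i<j$. Give $w_{ij}h_j$ weight $1$, give $w_{ij}h_i$ weight
\[
1+x_j+x_j\prod_{l<i}(1+x_l),
\]
and give all other pairs weight $0$. Let $i\in x$. If $j\notin x$, then $w_{ij}$ is a leaf at $h_i$. If $j\in x$, then $w_{ij}$ is joined to $h_j$, and it is joined to $h_i$ precisely when $i=\min x$. So we obtain a tree for each $x$, and the weighting is good.

It remains to make the weights constant. Suppose that a monomial $x_lc$ occurs in the weight of a pair $uu'$ of type $i$. If $l=i$, replace it by $c$. Otherwise delete it, and introduce two vertices $v,v'$ of type $l$. Give $vv'$ and $vh_l$ weight $1$, give $v'h_l$ weight $1+c$, and add $1$ to the weights of $uv$, $u'v$, $uh_l$ and $u'h_l$.

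For $l\notin x$ the graph on $V_x$ has not changed. For $l\in x$ put $\delta=v+h_l$ and $\delta'=v'+h_l$, and let $t=u+u'$ if $i\in x$ and $t=0$ otherwise. In the bilinear form we have replaced the term $c(x)t^2$ by
\[
\delta\cdot(\delta'+t)+c(x)\delta'^2=c(x)t^2+(\delta+c(x)t)\cdot(\delta'+t)+c(x)(\delta'+t)^2.
\]
Thus the new form is the orthogonal sum of the old one and a non-degenerate plane, and the weighting is still good. The sum of the degrees of all monomials in all weights has dropped, so after finitely many steps the weights are constant.
\end{proof}

\section{Kummer cocycles}\label{sKummer}

Let $\Gamma$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $\cP\cup\{2,\infty\}$. For $p\in\cP$, the maximal pro-$2$ quotient of $G_{\Q_p}$ has the presentation
\begin{equation}\label{eTame}
\langle\tau_p,y_p\mid y_p\tau_py_p^{-1}=\tau_p^p\rangle,
\end{equation}
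where $\tau_p$ generates inertia and $y_p$ is a Frobenius element, chosen to fix $\sqrt p$. We use the same symbols for their images in $\Gamma$. For $a\in A$, choose $\tau_a$ in the inertia group at $2$ that moves $\sqrt a$ and fixes the square root of the other element of $A$. The $\tau_s$ with $s\in\cP\cup A$ are then dual to the basis $(\chi_s)_s$ of $\mathrm{Hom}(\Gamma,\F_2)$, so they generate $\Gamma$. In any finite quotient almost all of them are trivial.

Let $\Phi$ be the free pro-$2$ group on the symbols $\tau_s$, converging to $1$. We pull functions on $\Gamma$ back along the surjection $\Phi\to\Gamma$. Once and for all, we fix a lift $\tilde y_p\in\Phi$ of each $y_p$.

\subsection{The defects}

For a finite set $S\subseteq\cP$, let $d_S$ be the product of its elements and put $\theta_S=(-1)^{\chi_{d_S}}\psi$. A \emph{$\theta_S$-cocycle} is a map $\kappa$ to $\Z_2$ satisfying $\kappa(gh)=\kappa(g)+\theta_S(g)\kappa(h)$. Since $\Phi$ is free, for each $s\in\cP\cup A$ there is a unique $\theta_S$-cocycle $\partial_s^S$ on $\Phi$ with value $1$ at $\tau_s$ and value $0$ at the other generators. It is a specialisation of a Fox derivative, and it reduces to $\chi_s$ modulo $2$.

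\begin{lemma}\label{lExpand}
Let $a\in A$ and $g\in\Phi$. There are unique numbers $c_a(U;g)\in\Z_2$, indexed by the finite sets $U\subseteq\cP$, such that for every finite $S\subseteq\cP$ we have
\[
\partial_a^S(g)=\sum_{U\subseteq S}(-2)^{|U|}c_a(U;g).
\]
\end{lemma}

\begin{proof}
M\"obius inversion gives unique such numbers in $\Q_2$. To see that they are integral, fix a finite $T\subseteq\cP$ and let $g\in\Phi$ act on $R_T=\Z_2[t_p:p\in T]/(t_p^2-1:p\in T)$ as multiplication by $\psi(g)\prod_pt_p^{\chi_p(g)}$. Let $D\colon\Phi\to R_T$ be the cocycle with value $1$ at $\tau_a$ and $0$ at the other generators. For $S\subseteq T$, setting $t_p=-1$ for $p\in S$ and $t_p=1$ otherwise turns $D$ into $\partial_a^S$. Hence the $c_a(U;g)$ with $U\subseteq T$ are the coordinates of $D(g)$ in the $\Z_2$-basis $\prod_{p\in U}(t_p-1)$ of $R_T$.
\end{proof}

For $a\in A$ and $q\in S$ we define the \emph{defect} $B_a(q,S)=\partial_a^S(\tilde y_q)$. It is even, because $q\equiv1\bmod8$. For a finite set $e\subseteq\cP$ and $q\in e$ put
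\begin{equation}\label{eBeta}
\beta_a(q,e)=(-2)^{|e|-1}\bigl(c_a(e\setminus\{q\};\tilde y_q)-2c_a(e;\tilde y_q)\bigr).
\end{equation}
Then $2^{|e|-1}$ divides $\beta_a(q,e)$, and Lemma \ref{lExpand} gives
\begin{equation}\label{eDefect}
B_a(q,S)=\sum_{q\in e\subseteq S}\beta_a(q,e).
\end{equation}
In particular $\beta_a(q,\{q\})=B_a(q,\{q\})$, so every $\beta_a(q,e)$ is even.

\subsection{Units as solutions of a linear system}

Let $S\subseteq\cP$ be finite and non-empty, and put $k_S=\Q(\sqrt{d_S})$. Let $u\in\cO_{k_S}[1/2]^\times$ have norm $1$, and choose roots $u_j$ with $u_0=u$ and $u_{j+1}^2=u_j$. Writing $\epsilon(g)=(-1)^{\chi_{d_S}(g)}$, the equations
\[
g(u_j)^{\epsilon(g)}=\zeta_{2^j}^{\kappa(g)}u_j\qquad(j\geq0)
\]
define a $\theta_S$-cocycle $\kappa$ on $\Gamma$, which we call a \emph{Kummer cocycle} of $u$. On $G_{k_S}$ it is the usual Kummer cocycle, and it vanishes at $\tau_p$ for $p\in\cP\setminus S$. One Kummer cocycle of $-1$ is $\kappa_0=(\theta_S-1)/2$, which has value $-1$ at $\tau_q$ for every $q\in S$. For any $\lambda\in\Z_2$, the sum $\kappa+\lambda\kappa_0$ is a Kummer cocycle of $u$ or of $-u$.

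The \emph{Legendre graph} of $S$ joins $p$ and $q$ when $\left(\frac pq\right)=-1$.

\begin{proposition}\label{pUnits}
Suppose that the Legendre graph of $S$ is odd.
\begin{itemize}
\item[\textup{(i)}] There are $\lambda_q\in\Z_2^\times$ such that $\sum_{q\in S}\lambda_qB_a(q,S)=0$ for both $a\in A$.
\item[\textup{(ii)}] Suppose that $2^m$ divides $B_a(q,S)$ for all $a\in A$ and $q\in S$, and let $u\in\cO_{k_S}^\times$ have norm $1$. Then $u$ or $-u$ has a Kummer cocycle that is congruent modulo $2^m$ to a linear combination of $\partial_{-1}^S$ and $\partial_2^S$.
\item[\textup{(iii)}] The fundamental unit of $k_S$ has norm $-1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa$ be a Kummer cocycle and let $q\in S$. As $\theta_S(\tau_q)=-1$ and $q$ is odd, we have $\kappa(\tau_q^q)=\kappa(\tau_q)$. Applying $\kappa$ to the relation $y_q\tau_q=\tau_q^qy_q$ therefore gives
\[
\kappa(y_q)+\tfrac12(\theta_S(y_q)-1)\kappa(\tau_q)=0.
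\]
Since $\kappa=\sum_{s\in S\cup A}\kappa(\tau_s)\partial_s^S$ on $\Phi$, this is a linear system
\begin{equation}\label{eSystem}
\sum_{p\in S}L_{qp}\kappa(\tau_p)+\sum_{a\in A}B_a(q,S)\kappa(\tau_a)=0\qquad(q\in S)
\end{equation}
with coefficients in $\Z_2$ that do not depend on $\kappa$. Modulo $2$ we have $L_{qp}\equiv\chi_p(y_q)$ for $p\neq q$. Since $\chi_q(y_q)=0$ and $\psi(y_q)=q\equiv1\bmod4$, we also have $L_{qq}\equiv\sum_{p\neq q}\chi_p(y_q)$. So $L$ reduces to the Laplacian of the Legendre graph.

(i) The prime $2$ splits in $k_S$. Let $\pi$ generate a positive power of a prime above $2$, and let $\pi'$ be its conjugate. Take Kummer cocycles $\kappa_1$ of $\varepsilon_{k_S}^2$ and $\kappa_2$ of $\pi/\pi'$. In a $\Z_2$-linear relation between $\kappa_0,\kappa_1,\kappa_2$, the last two coefficients vanish by Kummer theory over $k_S$, and then so does the first. Thus \eqref{eSystem}, which has $|S|$ equations in $|S|+2$ unknowns, has three independent solutions. Its rows therefore satisfy a linear relation with a primitive coefficient vector $(\lambda_q)_q$. Modulo $2$ this vector is in the kernel of the Laplacian, so every $\lambda_q$ is odd.

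(ii) After adding a multiple of $\kappa_0$ we may assume that one entry of the vector $z=(\kappa(\tau_p))_{p\in S}$ is zero. On vectors with this entry zero, $L$ is injective modulo $2$, and hence modulo $2^m$. By \eqref{eSystem} we have $Lz\equiv0\bmod2^m$, so $z\equiv0\bmod2^m$.

(iii) This is classical, and also follows from (ii) with $m=1$. Indeed, if $\varepsilon_{k_S}$ had norm $1$, then $b\varepsilon_{k_S}$ would be a square in $k_S$ for some $b\in\{\pm1,\pm2\}$. This is impossible, since $2$ is unramified and $\varepsilon_{k_S}$ is fundamental.
\end{proof}

\section{A reciprocity law}\label{sMagnus}

In this section we compute $\beta_a(q,e)$ modulo $2^{|e|}$, for all $q\in e$, from the Frobenius element of a single prime of $e$.

For a finite set $T\subseteq\cP\cup A$, let $\A_T$ be the quotient of the free associative algebra $\F_2\langle X_s:s\in T\rangle$ by the span of the words with a repeated letter. Its unit group is a finite $2$-group. Define $M_T\colon\Phi\to\A_T^\times$ by sending $\tau_s$ to $1+X_s$ if $s\in T$ and to $1$ otherwise. For $T'\subseteq T$ we obtain $M_{T'}$ from $M_T$ by setting the other letters equal to zero. So the coefficient $\mu_W(g)$ of a word $W$ in $M_T(g)$ does not depend on $T$. For $T\neq\emptyset$, a word is \emph{full} if it uses every letter of $T$, and $F_T$ denotes the span of the full words. The subgroup $1+F_T$ is central in $\A_T^\times$. We put $F_\emptyset=0$.

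\begin{lemma}\label{lDigit}
We have $c_a(U;g)\equiv\sum_W\mu_{WX_a}(g)\bmod2$, where $W$ runs through the words using each letter of $U$ exactly once.
\end{lemma}

\begin{proof}
In the notation of the proof of Lemma \ref{lExpand}, let $W\mapsto\overline W$ be the ring homomorphism $\A_U\to R_U/2R_U$ that sends $X_p$ to $t_p-1$. Then $g$ acts on $R_U/2R_U$ through $\overline{M_U(g)}$. Put $D'(g)=\sum_W\mu_{WX_a}(g)\overline W$, summed over all words $W$ in $\A_U$, including the empty one. Multiplicativity of $M_{U\cup\{a\}}$ gives $D'(gh)=D'(g)+\overline{M_U(g)}D'(h)$. Comparing values on the generators shows that $D'=D\bmod2$. Now take the coefficient of $\prod_{p\in U}(t_p-1)$.
\end{proof}

\begin{mydef}
A finite set $e\subseteq\cP$ is \emph{unlinked} if $M_{e\cup\{a\}}$ factors through $\Gamma$ for both $a\in A$, and $M_e$ is trivial on the decomposition groups at $2$ and $\infty$.
\end{mydef}

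The empty set is unlinked, and so is every subset of an unlinked set. If $e$ is unlinked, then
\begin{equation}\label{eSplit}
M_{(e\setminus\{q\})\cup\{a\}}(y_q)=1\qquad(q\in e,\ a\in A).
\end{equation}
Indeed, $M_{e\cup\{a\}}(y_q)$ commutes with $X_q$ by \eqref{eTame}. Words containing $X_q$ annihilate $X_q$, so the left hand side $Y$ of \eqref{eSplit} satisfies $YX_q=X_qY$. As $Y$ does not involve $X_q$, this forces $Y=1$.

\begin{proposition}\label{pRecip}
Let $e\subseteq\cP$ be a finite set whose proper subsets are all unlinked. Let $r\in e$, assume that $M_{e\setminus\{r\}}(y_r)=1$, and put $H_a=M_{(e\setminus\{r\})\cup\{a\}}(y_r)-1$ for $a\in A$.
\begin{itemize}
\item[\textup{(i)}] If $H_{-1}=H_2=0$, then $e$ is unlinked.
\item[\textup{(ii)}] If $H_a=0$, then $\beta_a(q,e)/2^{|e|-1}$ is even for all $q\in e$.
\item[\textup{(iii)}] Suppose that $e\setminus\{r\}=\{p_1,\dots,p_j\}$ with $j\geq1$, and that $H_a=[X_a,X_{p_1},\dots,X_{p_j}]$. Then $\beta_a(q,e)/2^{|e|-1}$ is odd precisely for $q\in\{p_j,r\}$.
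\end{itemize}
\end{proposition}

\begin{proof}
We apply the same argument first to $T=e$ and then to $T=e\cup\{a\}$. Suppose that $M_{T'}$ factors through $\Gamma$ for all proper subsets $T'$ of $T$, and that
\[
Y_q:=M_{T\setminus\{q\}}(y_q)-1\in F_{T\setminus\{q\}}\qquad\text{for all }q\in e.
\]
Then $M_T$ modulo $1+F_T$ defines a homomorphism on $G_\Q$. The obstruction to lifting it to $\A_T^\times$ is a class in $H^2(G_\Q,F_T)=\mathrm{Br}(\Q)[2]\otimes F_T$. Its coordinate at a full word $W$ is represented by the cocycle
\begin{equation}\label{eObstruction}
(g,h)\mapsto\sum_{W=W'W''}\mu_{W'}(g)\mu_{W''}(h),
\end{equation}
where $W'$ and $W''$ are non-empty. Its local invariants are elements of $F_T$ with sum zero.

At an odd prime outside $e$ the homomorphism is unramified, and the invariant is zero. At $q\in e$ the invariant is found by evaluating the relator of \eqref{eTame} on the lifts $M_T(\tilde y_q)$ and $1+X_q$. The result is
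\[
\bigl(1+(1+Y_q)X_q(1+Y_q)^{-1}\bigr)(1+X_q)^{-q}=1+[X_q,Y_q],
\]
so the invariant is $[X_q,Y_q]$.

If all local invariants vanish, then $M_T$ factors through $\Gamma$. To see this, take a lift $\rho\colon G_\Q\to\A_T^\times$. We may multiply $\rho$ by any homomorphism $G_\Q\to1+F_T$. Using the characters $\chi_p$ we remove its ramification at odd primes $p\notin e$, so that it factors through $\Gamma$. Using the $\chi_s$ with $s\in e\cup A$ we then arrange that $\rho(\tau_s)=M_T(\tau_s)$ for all $s$.

\emph{The case $T=e$.} By \eqref{eSplit}, applied to the proper subsets of $e$, the element $Y_q$ vanishes when any one letter is set to zero. So $Y_q\in F_{e\setminus\{q\}}$. The invariants at $2$ and $\infty$ vanish, because the proper subsets of $e$ are unlinked. We obtain
\begin{equation}\label{eSum}
\sum_{s\in T}[X_s,Y_s]=0.
\end{equation}
For a full word $WX_s$, let $\nu(WX_s)$ be the coefficient of $W$ in $Y_s$. The coefficient of $X_sW$ in \eqref{eSum} is $\nu(WX_s)+\nu(X_sW)$. Hence \eqref{eSum} says that $\nu$ is invariant under cyclic rotation of words. In particular, if one $Y_s$ vanishes, then they all do. Here $Y_r=0$ by assumption. We conclude that $M_{e\setminus\{q\}}(y_q)=1$ for all $q\in e$, and that $M_e$ factors through $\Gamma$.

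On the decomposition groups at $2$ and $\infty$, the homomorphism $M_e$ has values in $1+F_e$. A quadratic character of $G_{\Q_2}$ that kills $\tau_{-1}$ and $\tau_2$ is a multiple of $\chi_5$. So there are $Y_2,Y_{-1}\in F_e$ with
\[
M_e|_{G_{\Q_2}}=1+\chi_5Y_2,\qquad M_e|_{G_{\mathbb R}}=1+\chi_{-1}Y_{-1}.
\]

\emph{The case $T=e\cup\{a\}$.} The two suppositions above hold by \eqref{eSplit} and the previous case. Restrict \eqref{eObstruction} to the decomposition group at $2$ or $\infty$. In each term one of $W',W''$ does not contain $X_a$, and its coefficient vanishes there unless it uses all of $e$. So only the words $W=W_0X_a$ and $W=X_aW_0$ contribute, and both give the class $\mu_{W_0}\cup\chi_a$. We have the Hilbert symbols
\[
(5,2)_2=(-1,-1)_\infty=-1,\qquad(5,-1)_2=(-1,2)_\infty=1.
\]
Hence one of the invariants at $2$ and $\infty$ is $[X_a,Y_a]$ and the other is zero. Therefore \eqref{eSum} holds for this $T$ too, and the corresponding function $\nu$ is invariant under rotation.

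Now $Y_r=H_a$. If $H_a=0$, then all $Y_s$ vanish, including $Y_a$, and $M_T$ factors through $\Gamma$. This proves (i). By \eqref{eBeta} and Lemma \ref{lDigit} we have
\[
\beta_a(q,e)/2^{|e|-1}\equiv\sum_W\nu(WX_aX_q)\bmod2,
\]
summed over the full words ending in $X_aX_q$. This proves (ii).

For (iii), rotate each word so that it ends in $X_r$. For $q=r$ the sum counts the words of $H_a$ that end in $X_a$. For $q\neq r$ it counts those in which $X_q$ immediately follows $X_a$. The bracket $H_a$ is the sum of the $2^j$ words obtained from $X_a$ by placing $X_{p_1},\dots,X_{p_j}$ in turn at the left or right end. Exactly one of them ends in $X_a$, and $X_{p_i}$ immediately follows $X_a$ in exactly $2^{j-i}$ of them. The latter number is odd only for $i=j$.
\end{proof}

\section{Patterns}\label{sPatterns}

Fix an integer $m\geq2$ and a real number $C$. The aim of this section is the following result.

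\begin{theorem}\label{tDefects}
For every $N\geq1$ there are pairwise disjoint non-empty finite sets $S_1,\dots,S_N\subseteq\cP$ of primes larger than $C$ with the following property. For every non-empty $x\subseteq[N]$, the Legendre graph of $S_x$ is odd and
\[
B_a(q,S_x)\equiv0\bmod2^m\qquad(a\in A,\ q\in S_x).
\]
\end{theorem}

We record the conditions imposed on the primes in a combinatorial object.

\begin{mydef}
A \emph{pattern} is a finite totally ordered set $V$, together with a graph on $V$ and a set of \emph{marks}. A mark is a triple $(e,w,a)$ with $e\subseteq V$, $2\leq|e|\leq m$, $w\in e\setminus\{\max e\}$ and $a\in A$. Each subset of $V$ inherits a pattern, consisting of the edges and marks that lie inside it. A subset $e$ is \emph{blank} if it inherits no edges and no marks. It is \emph{simple} if it inherits no edges and exactly one mark, and this mark has the form $(e,w,a)$.
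\end{mydef}

\subsection{Two Ramsey theorems}

A mark is determined by $e$, by $a$, and by the position of $w$ in $e$. So patterns are the ordered hypergraphs with a certain fixed finite list of kinds of edges. The following is thus a case of the Ramsey theorem for ordered hypergraphs \cite{AH,NR}, applied once for each isomorphism type with at most $m$ vertices.

\begin{theorem}[Abramson--Harrington, Ne\v{s}et\v{r}il--R\"odl]\label{tNR}
For every pattern $P$ and every $c\geq1$ there is a pattern $P'$ with the following property. Whenever the subsets of $P'$ of size at most $m$ are coloured with $c$ colours, there is a subset of $P'$ whose inherited pattern is isomorphic to $P$, and within which any two subsets of size at most $m$ with isomorphic inherited patterns have the same colour.
\end{theorem}

In Section \ref{sFinal} we shall also use the finite unions theorem \cite[Section 3.4]{GRS}.

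\begin{theorem}[Folkman, Rado, Sanders]\label{tFolkman}
For all $n,c\geq1$ there is an $N$ with the following property. Whenever the non-empty subsets of $[N]$ are coloured with $c$ colours, there are $n$ pairwise disjoint non-empty subsets all of whose non-empty unions have the same colour.
\end{theorem}

\subsection{Realising a pattern by primes}

A \emph{realisation} of a pattern is an identification of its vertices with distinct primes in $\cP$ larger than $C$ such that:
\begin{itemize}
\item its graph is the Legendre graph;
\item if $e$ is blank or simple, $v\in e$ and $a\in A$, then $\beta_a(v,e)/2^{|e|-1}$ is odd if and only if $e$ carries a mark $(e,w,a)$ with $v\in\{w,\max e\}$.
\end{itemize}
A realisation restricts to a realisation of every inherited pattern.

\begin{lemma}\label{lRealise}
Every pattern has a realisation.
\end{lemma}

\begin{proof}
We choose the primes in the order of the vertices, and require in addition that blank sets be unlinked. Suppose that this has been done for all vertices before $r$. For each mark $(e,w,a)$ with $\max e=r$, list $e\setminus\{r\}$ as $p_1,\dots,p_j$ with $p_j=w$, and form the commutator $[\tau_a,\tau_{p_1},\dots,\tau_{p_j}]$. Let $g\in\Gamma$ be the product, in any order, of these commutators and of the $\tau_p$ for the earlier vertices $p$ adjacent to $r$.

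Let $E$ be the compositum of the fields cut out by the homomorphisms $M_{U\cup\{a\}}$, where $a\in A$ and $U$ is a blank set of earlier vertices. It contains $\sqrt{-1}$, $\sqrt2$ and the square roots of the earlier primes. By the Chebotarev density theorem we can take for $r$ a new prime larger than $C$, unramified in $E$, whose Frobenius class in $\Gal(E/\Q)$ is that of $g$. Then $r\in\cP$, and its Legendre symbols are as required.

Let $e$ be blank or simple with $\max e=r$, and put $U=e\setminus\{r\}$, which is blank. A commutator is trivial as soon as one of its entries is. So $M_{U\cup\{a\}}$ kills every factor of $g$, except for the commutator belonging to a mark $(e,w,a)$, if there is one. That commutator maps to the central element $1+[X_a,X_{p_1},\dots,X_{p_j}]$. In either case $M_{U\cup\{a\}}(g)$ is central, so it equals $M_{U\cup\{a\}}(y_r)$. Setting $X_a=0$ gives $M_U(y_r)=1$.

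By induction on $|e|$, Proposition \ref{pRecip}(i) now shows that the blank sets with maximum $r$ are unlinked. Parts (ii) and (iii) then give the required values of $\beta_a(v,e)$.
\end{proof}

\subsection{Removing the defects}

We begin by enlarging the graph of Lemma \ref{lGraph} by leaves, so that there is room for many marks. Besides its type in $[N]$, each vertex will have a \emph{class} in $\Z/3\Z$. The original vertices get class $0$. For each type $i$ and class $\gamma$, add a vertex $h_{i,\gamma}$ of this type and class, joined to one original vertex of type $i$.

Next consider all tuples $(j,a,I,i,i',\gamma)$ with
\[
1\leq j<m,\quad a\in A,\quad I\subseteq[N],\quad1\leq|I|\leq j+1,\quad i,i'\in I,\quad\gamma\in\Z/3\Z,
\]
where $i\neq i'$ unless $|I|=1$. For each tuple add a set $Z$ of $j$ new vertices of class $\gamma+1$. Choose their types so that, together with $i$, they make up exactly $I$, and so that a distinguished vertex $z\in Z$ has type $i'$. Join each vertex of $Z$, say of type $l$, to $h_{l,\gamma+1}$ only. Let $V=V_1\cup\dots\cup V_N$ be the resulting vertex set, ordered so that $z=\max Z$ for every tuple. By Lemma \ref{lGraph}, the graph on each non-empty $V_x$ is still odd.

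A \emph{move} consists of a tuple $(j,a,I,i,i',\gamma)$ and a vertex $v\in V$ of type $i$ and class $\gamma$. Its \emph{support} is $e=Z\cup\{v\}$, its \emph{ends} are $v$ and $z$, and its mark is $(e,\min(v,z),a)$. The support has $j+1$ elements, its set of types is $I$, and its maximum is one of the two ends.

\begin{lemma}\label{lMoves}
\begin{itemize}
\item[\textup{(i)}] The support of a move contains no edge, and it does not contain the support of another move.
\item[\textup{(ii)}] Fix $(j,a,I)$ as above. The graph on $V_I$ that joins the two ends of each move with these parameters is connected.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The only neighbour of a vertex in $Z$ is some $h_{l,\gamma+1}$. This is not in $Z$, and it is not $v$, which has class $\gamma$. Now suppose that $Z\cup\{v\}\subseteq Z'\cup\{v'\}$ for two moves. If $Z=Z'$, then $v=v'$ and the moves coincide. Otherwise $Z$ and $Z'$ are disjoint, so $Z=\{v'\}$ and $v\in Z'$. The classes $\gamma,\gamma'$ of $v,v'$ then satisfy $\gamma'=\gamma+1$ and $\gamma=\gamma'+1$, which is impossible in $\Z/3\Z$.

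(ii) For $i\in I$, the vertices of type $i$ and class $\gamma$ form a non-empty set with a common neighbour, so they lie in a single component $[i,\gamma]$. We have $[i,\gamma]=[i',\gamma+1]$ for every permitted pair $i,i'$. Applying this twice gives $[i,\gamma]=[i,\gamma+2]$. So the component does not depend on $\gamma$, and then it does not depend on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tDefects}]
For each set $\cM$ of moves, let $P_\cM$ be the pattern given by the ordered graph $V$ and the marks of the moves in $\cM$. Let $P$ consist of disjoint copies of all the $P_\cM$, placed one after another. Take $P'$ from Theorem \ref{tNR} with $c=m4^{m^2}+1$, and realise it by Lemma \ref{lRealise}. Colour each subset $e$ of size at most $m$ by the list of residues $\beta_a(v,e)\bmod2^m$, where $a\in A$ and $v$ runs through $e$ in order.

The resulting copy of $P$ gives a realisation of every $P_\cM$. For $v\in e\subseteq V$, write $\beta_a^\cM(v,e)$ for the value of $\beta_a$ in the realisation of $P_\cM$. These numbers have three properties.
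\begin{itemize}
\item[(a)] The number $\beta_a^\cM(v,e)$ is even and is divisible by $2^{|e|-1}$.
\item[(b)] For $|e|\leq m$, its residue modulo $2^m$ depends on $\cM$ only through the moves whose support is contained in $e$.
\item[(c)] If $e$ is the support of a move, then $\beta_a^\cM(v,e)/2^{|e|-1}$ is odd precisely when this move belongs to $\cM$, has parameter $a$, and has $v$ as an end.
\end{itemize}
Here (b) is the conclusion of Theorem \ref{tNR}. Property (c) holds because $e$ is blank or simple in $P_\cM$ by Lemma \ref{lMoves}(i).

For non-empty $I\subseteq[N]$ and $v\in V_I$, let $b_a^\cM(v,I)$ be the sum of $\beta_a^\cM(v,e)$ over all $e\ni v$ whose set of types is exactly $I$. By \eqref{eDefect}, the defects in the realisation of $P_\cM$ are
\begin{equation}\label{eTypes}
B_a^\cM(v,V_x)=\sum_{I\subseteq x,\ v\in V_I}b_a^\cM(v,I).
\end{equation}
We show by induction on $j=1,\dots,m$ that there is an $\cM$ for which all $b_a^\cM(v,I)$ are divisible by $2^j$. The case $j=m$ proves the theorem, with $S_i$ the set of primes that realises $V_i$. For $j=1$ any $\cM$ will do, by (a).

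Suppose that $\cM$ works for some $j<m$. All the defects \eqref{eTypes} are divisible by $2^j$, so Proposition \ref{pUnits}(i) gives
\[
\sum_{v\in V_x}B_a^\cM(v,V_x)\equiv0\bmod2^{j+1}
\]
for every non-empty $x$. By \eqref{eTypes} and induction on $|I|$, it follows that
\[
\sum_{v\in V_I}b_a^\cM(v,I)\equiv0\bmod2^{j+1}
\]
for every $I$. So the set $O_{a,I}$ of those $v\in V_I$ for which $b_a^\cM(v,I)/2^j$ is odd has even size. If $|I|>j+1$, it is empty by (a). If $|I|\leq j+1$, pair up its elements, join each pair by a path in the graph of Lemma \ref{lMoves}(ii), and add these paths modulo $2$. This gives a set of moves with parameters $(j,a,I)$ such that the vertices occurring as an end an odd number of times are exactly those of $O_{a,I}$. Let $\cM'$ be the symmetric difference of $\cM$ with the union of these sets over all $a$ and $I$.

We compare $\beta^{\cM'}$ with $\beta^\cM$ modulo $2^{j+1}$. For $|e|>j+1$ both vanish by (a). For $|e|\leq j+1$ they agree by (b), unless $e$ is the support of one of the chosen moves. In that case (c) shows that they differ by $2^j$ at the two ends and the parameter $a$ of this move, and agree otherwise. Hence every $b_a^{\cM'}(v,I)$ is divisible by $2^{j+1}$.
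\end{proof}

\section{Minkowski units}\label{sFinal}

We now combine Theorem \ref{tDefects} with the finite unions theorem.

\begin{theorem}\label{tFinal}
Let $n\geq1$ and let $C$ be a real number. There is a real field $K$ with $G=\Gal(K/\Q)\cong(\Z/2\Z)^n$, ramified only at primes larger than $C$, for which the number $\eta$ in \eqref{eEta} lies in $K$, has norm $-1$, and generates $\cO_K^\times$ over $\Z[G]$.
\end{theorem}

\begin{proof}
Take $N$ from Theorem \ref{tFolkman} with $c=4^n$, and take $S_1,\dots,S_N$ from Theorem \ref{tDefects} with $m=n+1$. For non-empty $x\subseteq[N]$, let $\varepsilon_x$ be the fundamental unit of $k_{S_x}$. By Proposition \ref{pUnits}(ii), one of $\pm\varepsilon_x^2$ has a Kummer cocycle $\kappa_x$ with
\[
\kappa_x\equiv\alpha_{-1}(x)\partial_{-1}^{S_x}+\alpha_2(x)\partial_2^{S_x}\bmod2^n.
\]
Colour $x$ by the pair $(\alpha_{-1}(x),\alpha_2(x))\in(\Z/2^n\Z)^2$. By Theorem \ref{tFolkman} we may replace $S_1,\dots,S_N$ by $n$ pairwise disjoint unions of them, again called $S_1,\dots,S_n$, so that this pair has the same value $(\alpha_{-1},\alpha_2)$ for all non-empty $x\subseteq[n]$. Let $K$ be the compositum of $k_{S_1},\dots,k_{S_n}$.

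We first show that $\eta\in K$. A set $U\subseteq S_{[n]}$ meets $t\leq|U|$ of the sets $S_i$, and it is then contained in $S_x$ for exactly $2^{n-t}$ sets $x$. So Lemma \ref{lExpand} gives $\sum_{x\subseteq[n]}\partial_a^{S_x}\equiv0\bmod2^n$ as functions on $\Phi$. Therefore
\[
\sum_{x\neq\emptyset}\kappa_x+\alpha_{-1}\partial_{-1}^\emptyset+\alpha_2\partial_2^\emptyset\equiv0\bmod2^n.
\]
Let $\kappa^{(-1)}$ and $\kappa^{(2)}$ be ordinary Kummer cocycles of the rational numbers $-1$ and $2$. They are $\psi$-cocycles on $\Gamma$, they vanish at $\tau_p$ for all $p\in\cP$, and they reduce to $\chi_{-1}$ and $\chi_2$ modulo $2$. Hence they have the same $\Z_2$-span as $\partial_{-1}^\emptyset$ and $\partial_2^\emptyset$. We obtain integers $0\leq f,f'<2^n$ with
\[
\sum_{x\neq\emptyset}\kappa_x+f\kappa^{(-1)}+f'\kappa^{(2)}\equiv0\bmod2^n.
\]
Restricted to $G_K$, this says that a $2^n$-th root $\xi$ of $\pm2^{f'}\prod_x\varepsilon_x^2$ lies in $K$. Since $2$ is unramified in $K$, we have $f'=0$. Since $K$ is real, $\eta=|\xi|$ lies in $K$.

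Let $H$ be the subgroup of $\cO_K^\times$ generated by the conjugates of $\eta$. For distinct quadratic subfields $k,k'$ we have $N_{K/k}(\varepsilon_{k'})=\pm1$, while $N_{K/k}(\varepsilon_k)=\varepsilon_k^{2^{n-1}}$. So \eqref{eEta} gives $N_{K/k}(\eta)=\pm\varepsilon_k$. By Proposition \ref{pUnits}(iii) it follows that $N_{K/\Q}(\eta)=-1$. Thus $H$ contains $-1$ and every $\varepsilon_k$. For any unit $u$ of $K$ we have
\[
\prod_kN_{K/k}(u)=u^{2^{n-1}}N_{K/\Q}(u)^{2^{n-1}-1}=\pm u^{2^{n-1}}.
\]
Hence $\cO_K^\times/H$ is killed by $2^{n-1}$.

Finally, consider the $G$-equivariant signature map
\[
\mathrm{sgn}\colon\cO_K^\times/\cO_K^{\times2}\to\F_2[G],\qquad u\mapsto\sum_{g^{-1}(u)<0}g.
\]
Both sides have dimension $2^n$. As $\eta$ has negative norm, $\mathrm{sgn}(\eta)$ has augmentation $1$, so it is a unit of the local ring $\F_2[G]$. Therefore $\mathrm{sgn}$ is an isomorphism and $\cO_K^\times=H\cO_K^{\times2}$. So $\cO_K^\times/H$ is both $2$-divisible and killed by a power of $2$, and it is trivial.
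\end{proof}

Letting $C$ tend to infinity gives Theorem \ref{tMain}.

\begin{corollary}\label{cFinal}
For $K$ as in Theorem \ref{tFinal}, the number $\eta$ is a Minkowski unit of both $K$ and $K(\sqrt{-1})$.
\end{corollary}

\begin{proof}
Only the second field needs an argument. Let $u$ be a unit of $K(\sqrt{-1})$. Then $u\bar u$ is a totally positive unit of $K$. Since $\mathrm{sgn}$ is injective, $u\bar u=v^2$ with $v\in\cO_K^\times$. All conjugates of the unit $u/v$ have absolute value $1$, so it is a root of unity.
\end{proof}

\end{document}
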